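\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,graphicx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}%
{\unskip\nobreak\hskip 1em plus 1fil\nobreak$\Box$\parfillskip=0pt\endtrivlist}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\cD}{{\cal D}}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}

\title{External Memory Halfspace Range Reporting and\\ Nearest Neighbor Search with Fast Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give dynamic external memory data structures for halfspace range reporting in three dimensions and for $K$-nearest neighbor queries in the plane. Queries take the optimal $O(\log_B N+K/B)$ I/Os, a cost previously known only for static point sets. Insertions and deletions take $O(\log^c N/B^{1-\eps})$ amortized I/Os, which is $o(1)$ once the block size $B$ exceeds a fixed power of $\log N$.
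\end{abstract}

\section{Introduction}
A halfspace range reporting query asks for the $K$ points of a given $N$-point set that lie in a query halfspace. The three-dimensional case is of particular interest. It includes reporting the points of a planar set that lie in a disk, and it is closely tied to nearest neighbor search in the plane and to extreme point queries on convex hulls. We study these problems under insertions and deletions in the external memory model~\cite{AV88}, where one I/O transfers a block of $B$ words.

For static sets, the optimal query cost $O(\log_B N+K/B)$ was achieved by Agarwal, Arge, Erickson, Franciosa, and Vitter~\cite{AAEFV00}, and with less space by Afshani and Chan~\cite{AC09}. Efficient dynamization was left open in~\cite{AAEFV00}. The dynamic results that we know of were obtained for internal memory. Agarwal and Matou\v{s}ek~\cite{AM95} support updates in $O(N^{\eps})$ time. Chan~\cite{C10} gave the first structure with polylogarithmic query and update times; it was improved in~\cite{KMRSS20,C20}, and de Berg and Staals~\cite{BS23} reduced the query time to $O(\log^2N/\log\log N+K)$. Iacono and Nekrich~\cite{IN25} find one nearest neighbor in $O(\log N)$ time if there are no deletions. On disk, all of these structures may spend one I/O on every reported point and many I/Os on every update; see Table~\ref{tbl:results}.

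The situation is much better for orthogonal ranges. Nekrich~\cite{N11} used buffers~\cite{A03} to combine optimal three-sided queries with $o(1)$ I/Os per update, provided that $B$ is at least polylogarithmic. Brodal~\cite{B16} removed the restriction on $B$, and buffering was later applied to planar point location~\cite{IKK19}. In these structures the coordinates of an updated object lead to the place where it is stored. This is not so in the dynamic structures for halfspaces, which consist of many static parts and keep moving points between them. We are not aware of a previous structure that supports deletions in $o(1)$ I/Os and answers halfspace or nearest neighbor queries in $\log^{O(1)}N+O(K/B)$ I/Os.

{\bf Our Results.}
We describe a data structure that answers three-dimensional halfspace range reporting queries, and hence planar disk queries, in $O(\log_B N+K/B)$ I/Os with high probability. It supports insertions and deletions in $O(\log^cN/B^{1-\eps})$ expected amortized I/Os and uses $O((N/B)\log^cN)$ blocks. Here $c$ is an absolute constant and $\eps>0$ is any constant. In particular, an update costs $O(1/B^{1-2\eps})$ I/Os if $B\ge\log^{c/\eps}N$. We obtain the same bounds, in expectation, for $K$-nearest neighbor queries in the plane and for reporting the $K$ extreme points of a three-dimensional set in a query direction. The query cost is thus the same as for one-dimensional buffered search trees~\cite{BF03}, and the update cost and space are within polylogarithmic factors of theirs. Our structures are randomized, and their answers are always correct. The exponent $c$ is large, and we make no attempt to reduce it.

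\begin{table}[tbp]
\centering
\resizebox{.98\textwidth}{!}{
\begin{tabular}{|c|c|c|c|}
\hline
Source & Query Cost & Update Cost & Space (words)\\ \hline
\cite{AAEFV00} & $O(\log_BN+K/B)\,\dagger$ & static & $O(N\log N)$\\
\cite{AC09} & $O(\log_BN+K/B)$ & static & $O(N\log^*N)$\\
\cite{AM95} & $O(\log N+K)$ & $O(N^{\eps})$ & $O(N^{1+\eps})$\\
\cite{BS23} & $O(\log^2N/\log\log N+K)$ & $O(\log^{5+\eps}N)$ & $O(N\log N)$\\
$*$ & $O(\log_BN+K/B)\,\dagger$ & $O(\log^cN/B^{1-\eps})\,\dagger$ & $O(N\log^cN)$\\ \hline
\end{tabular}}
\caption{Halfspace range reporting in three dimensions. The last row is new, and $\dagger$ marks randomized bounds. Update costs are amortized. The third and fourth rows are internal memory structures, charged one I/O per step.}
\label{tbl:results}
\end{table}

{\bf Overview.}
We start from the idea of~\cite{N11}. Deletions may wait in the buffers of a search tree, as long as the buffers on any one path hold so few of them that a query can filter its answer at no extra cost. We combine this with two ideas of Chan~\cite{C10}: planes that conflict with too many cells are moved to a smaller structure, and a cell that has seen many deletions has its planes inserted anew. The points that are still waiting in buffers then delay this re-insertion only by a harmless amount.

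Three obstacles remain. First, buffers need a tree, whereas the shallow cuttings used in~\cite{C10} are not nested. In Section~\ref{sec:tree} we obtain a tree by overlaying triangulations in which every line meets few cells. Second, we cannot afford to find out where a deleted plane is stored. In Section~\ref{sec:upd} we therefore send each deletion into all trees and limit the number of its copies. Third, a query must follow a path in each of $O(\log_BN)$ trees and read all buffers on these paths. In Section~\ref{sec:search} we do this with $O(\log_BN)$ search steps in total. Such iterated search is impossible for general subdivisions in near-linear space on a pointer machine~\cite{CL04}; other ways to avoid this lower bound by using convexity appear in~\cite{IN25,ANS25}. Range queries are answered in Section~\ref{sec:range} and nearest neighbor queries in Section~\ref{sec:nn}.

\section{Conflict Trees}
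\label{sec:tree}
We work in the dual setting and store a set $H$ of non-vertical planes. A \emph{range query} asks for the planes below a point $q$. A \emph{$K$-lowest query} asks for the $K$ lowest planes along a vertical line. A word holds a coordinate or a pointer, and the internal memory holds a sufficiently large constant number of blocks. Thus $m$ items can be sorted in $O(1+(m/B)\log m)$ I/Os, and any internal memory algorithm can be run with $O(1)$ I/Os per step. The sequence of updates and queries is assumed to be independent of our random choices.

We rebuild everything after $N/2$ updates and regard $N$ as fixed in between. We may assume that $N$ exceeds $B$ and a large constant, since otherwise $H$ fits in memory. ``With high probability'' (w.h.p.) means with probability $1-N^{-a}$ for any desired constant $a$. Let
\[ b=\ceil{B^{\delta}\log N}. \]
We write $\poly(b)$ for $b^{O(1)}$, and $\tO(\cdot)$ hides a factor $\log^{O(1)}N\le\poly(b)$. None of these exponents depends on $\delta$. We can therefore choose the constant $\delta>0$ so small that every $\poly(b)$ factor in this paper is $\tO(B^{\eps})$; we assume $\eps<1$.

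All objects are clipped to a cube $\Omega=(-\omega,\omega)^3$, where $\omega$ is treated as infinitely large. Query points are perturbed symbolically~\cite{EM90}, so that they avoid all planes that occur in the data structure. For a range query the dominant part of the perturbation points upwards, so that planes through $q$ are reported. The perturbations that we use inside constructions are infinitely smaller than those of query points.

The following two lemmas are proved in Appendix A.
\begin{lemma}\label{lem:thin}
A convex polytope with $m$ vertices in general position can be triangulated in $O(m\log m)$ time, without new vertices, into $O(m)$ tetrahedra so that every line meets the interiors of $O(\log m)$ of them. For a line that avoids all edges, these tetrahedra can be listed in $O(\log m)$ time.
\end{lemma}
\begin{lemma}\label{lem:overlay}
Let $F$ be a family of $m\geq 1$ bounded open convex polytopes with at most $s$ facets each, such that every line meets at most $s$ of them. As $q$ ranges over the points that avoid all facet planes, the set $\{P\in F: q\in P\}$ takes $O(ms^3)$ different values.
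\end{lemma}

{\bf Construction.}
Let $k\ge1$ and $1\le j\le\log N$ be integers, and let $S$ be a set of $O(N)$ planes with $|S|\le 2kb^j$. We put $k_\ell=4kb^{j-\ell}$ and $\beta=b^{c_1}$ for a large constant $c_1$. The nodes of the \emph{conflict tree} of $S$ are open convex polytopes. A plane \emph{conflicts} with a node if it lies below some point of that node. We also define sets $S=S_0\supseteq S_1\supseteq\dots\supseteq S_j$. The list $C(v)$ of a node $v$ at depth $\ell\le j$ consists of the planes of $S_\ell$ that conflict with $v$. The root is $\Omega$. Some planes will be marked as \emph{evicted}; this does not by itself remove them from any list.

Suppose that depth $\ell-1<j$ is complete. We draw $\Theta(\log N)$ independent samples from $S_{\ell-1}$, each at rate $1/k_\ell$. For each sample we compute the polytope of points of $\Omega$ that are below all sampled planes. We move its vertices infinitesimally into its interior and into general position. Let $P_\ell$ be the convex hull of the vertices obtained from all samples. Only $N^{O(1)}$ subsets of $S$ can occur as the set of planes below a point. A sample misses a given set of at most $k_\ell$ planes with probability at least $1/4$, and a given set of $ak_\ell\log N$ planes with probability at most $N^{-a}$. Hence w.h.p.
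\begin{itemize}
\item[(i)] $P_\ell$ contains every query point that has at most $k_\ell$ planes of $S_{\ell-1}$ below it, and
\item[(ii)] $P_\ell$ has $\tO(|S|/k_\ell+1)$ vertices, each with $\tO(k_\ell)$ planes of $S_{\ell-1}$ below it.
\end{itemize}
Let $\Delta_\ell$ be the set of open tetrahedra obtained by applying Lemma~\ref{lem:thin} to $P_\ell$. The \emph{candidates} of a node $v$ at depth $\ell-1$ are the non-empty sets $v\cap\tau$ with $\tau\in\Delta_\ell$. If $v$ has at most $\beta$ candidates, they become its children. Otherwise $v$ is \emph{sealed}: it gets no children, and all planes of $C(v)$ are evicted. Next we distribute the list of every node among its children. Planes that conflict with more than $\beta$ nodes of depth $\ell$ are evicted and removed from the lists at this depth. The remaining planes of $S_{\ell-1}$ form $S_\ell$.

Finally we subdivide every node $v$ of depth $j$. We will see that $|C(v)|=\tO(k)$. We triangulate the arrangement of a random sample of $\tO(1)$ planes of $C(v)$, or of all planes if there are fewer. By the $\epsilon$-net theorem~\cite{HW87}, w.h.p.\ every open simplex of this triangulation is crossed by at most $k/\log^2N$ planes of $C(v)$. The $\tO(1)\le\beta$ non-empty intersections of $v$ with these simplices are the children of $v$. We call them \emph{final} nodes. The list of a final node consists of the planes of $S_j$ that conflict with it. All lists are kept sorted in a fixed order of planes.

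{\bf Analysis.}
A candidate at depth $\ell$ is an intersection of one tetrahedron from each of $\Delta_1,\dots,\Delta_\ell$. By Lemmas~\ref{lem:thin} and~\ref{lem:overlay}, there are $\tO(|S|/k_\ell+1)=\tO(b^\ell)$ candidates. The triangulations cut any line into $\tO(1)$ intervals, and each interval lies in at most one node of each depth up to $j$. Hence a line meets $\tO(1)$ nodes, including the final ones.

A plane that conflicts with a node of depth $\ell$ lies below one of the four vertices of a tetrahedron of $\Delta_\ell$ that contains the node. By (ii), a list at depth $\ell$ has at most $\min(|S|,\tO(k_\ell))$ planes, even before the removals. So the lists at one depth have total size $\tO(|S|)$, and only $\tO(kb^j)/\beta$ planes conflict with more than $\beta$ nodes of that depth. At depth $\ell-1$ there are $\tO(b^\ell)/\beta$ sealed nodes, each with a list of size $\tO(kb^{j-\ell+1})$. Altogether $\tO(kb^{j+1})/\beta$ planes are evicted. The hidden factor does not depend on $\beta$, so this is at most $kb^{j-7}$ if $c_1$ is large enough.

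To find the candidates we shrink all nodes of depth $\ell-1$ and all tetrahedra of $\Delta_\ell$ by a generic infinitesimal amount. If two shrunken polytopes intersect, then an edge of one meets the other. For every edge of a node we list the tetrahedra on its line by Lemma~\ref{lem:thin}. For every edge of a tetrahedron we list the $\tO(1)$ nodes on its line by descending the part of the tree that is already built. Thus all geometric computations take $b^j\poly(b)$ steps, and we can afford one I/O for each. The lists are handled by scanning and sorting, in $(b^j+|S|/B)\poly(b)$ I/Os. We check all size and crossing bounds as we proceed and restart if one of them fails. Only (i) is left unchecked.

Suppose that a query point $q$ lies in an unsealed node $v$ of depth $\ell<j$ but in none of its children. Then $q\notin P_{\ell+1}$. By (i), more than $k_{\ell+1}$ planes of $S_\ell$ lie below $q$, and all of them belong to $C(v)$. We have proved the following.

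\begin{lemma}\label{lem:tree}
The conflict tree of $S$ can be built in $b^j\ceil{k/B}\poly(b)$ expected I/Os. It has the following properties.
\begin{itemize}
\item[(a)] There are $\tO(|S|/k+1)$ nodes, each with $O(\log N)$ facets, and every line meets $\tO(1)$ of them. A node has at most $\beta$ children, which are disjoint subsets of it.
\item[(b)] The lists have total size $\tO(|S|)$. A list has size $\tO(k_\ell)$ at depth $\ell\le j$, and $\tO(k)$ in a final node. A plane of $C(v)$ conflicts with at most $\beta^2$ nodes at each depth up to that of $v$. Every non-evicted plane of $S$ that conflicts with $v$ is in $C(v)$.
\item[(c)] At most $kb^{j-7}$ planes are evicted. They include all planes in the lists of sealed nodes.
\item[(d)] If $v$ is final, then all but at most $k/\log^2N$ planes of $C(v)$ lie below every point of $v$.
\item[(e)] W.h.p.\ the following holds for all query points $q$. If the deepest node $v$ that contains $q$ is neither final nor sealed, then $v$ has depth $\ell<j$ and more than $k_{\ell+1}$ planes of $C(v)$ lie below $q$.
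\end{itemize}
\end{lemma}

\section{Buffered Insertions and Deletions}
\label{sec:upd}
We now describe a dynamic structure $\cD(k)$ for a set $H$ of $O(N)$ planes. Its buffers hold fewer than
\[ \theta=\ceil{k/b^5} \]
items each. Besides insertions and deletions we use a third kind of operation, a \emph{refresh} of a plane of $H$. A refresh does not change $H$, and it is processed like an insertion. Refreshes are generated by the data structure and placed in a queue. After every update we execute refreshes until the queue is empty.

The structure works in phases. A phase that starts with $n$ planes lasts for $\max(1,\ceil{n/b^{c_2}})$ updates. We will see that an update gives rise to $\poly(b)$ operations and buffered items on average. The constant $c_2$ is chosen so that these take at most $b^{c_2}$ words per update. Let $J\geq 1$ be the smallest integer with $\theta b^J>n+b^{c_2}$; then a phase has fewer than $\theta b^J$ operations. We put $t=J+2$. Note that $t=O(\log_bN)$ and $t\le\log N$.

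{\bf Levels.}
We use a variant of the logarithmic method~\cite{BS80}. We maintain sets $X_0\subseteq X_1\subseteq\dots\subseteq X_J=H$ and conflict trees $T_1,\dots,T_J$, where $T_j$ has parameters $k$ and $j$. An insertion or a refresh adds its plane to all sets $X_j$. A deletion removes its plane from all of them. Each $X_j$ is represented by its initial content and the list of later operations. The most recent operations, fewer than $\theta$, wait in a common \emph{input buffer}.

A \emph{rebuild of order $i$} appends the input buffer to these lists and empties it. Then, for $j=i,i-1,\dots,1$, it builds $T_j$ on $X_j$ and resets $X_{j-1}$ to the set of planes evicted from $T_j$. A phase starts with a rebuild of order $J$. Whenever the number of operations in the phase becomes a multiple of $\theta$, we perform a rebuild. Its order is the largest $i$ such that $\theta b^{i-1}$ divides this number.

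The set $X_{j-1}$ starts with at most $kb^{j-7}\le\theta b^{j-2}$ planes, and it is reset after at most $\theta b^{j-1}$ operations. Hence $|X_j|\le2\theta b^j\le 2kb^j$ for all $j$, as Lemma~\ref{lem:tree} requires. This bound remains true if up to $\theta b^{j-1}$ planes are evicted from $T_j$; we will use this freedom in Section~\ref{sec:nn}.

A plane is \emph{current} in $T_j$ if it belongs to the set on which $T_j$ was built, it was not evicted, and there has been no operation on it since. A plane of $X_j$ is outside $X_{j-1}$ exactly if it satisfies these conditions. We therefore have
\begin{fact}\label{fact:part}
The planes current in $T_j$ are those of $X_j\setminus X_{j-1}$. Thus every plane of $H$ is either in $X_0$ or current in exactly one tree.
\end{fact}

{\bf Buffers.}
Operations are announced to older trees by \emph{tokens}. A token records an operation and its plane. Every node $v$ of $T_j$ has buffers $D_i(v)$, $1\le i<j$, each with fewer than $\theta$ tokens. For fixed $i$ and $j$, the non-empty buffers are stored in one sequence that is sorted and indexed by node. A non-final node also has a \emph{log} of deletion tokens. Buffers and logs are initially empty. A final node has a sorted \emph{working list} $W(v)$, which initially holds the non-evicted planes of $C(v)$.

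In a rebuild of order $i$ we treat every tree $T_j$ with $j>i$ as follows. We take all tokens out of the buffers $D_1,\dots,D_i$ and leave them at their nodes. For every operation of the input buffer we add a token at the root. Then we process the tree depth by depth, skipping nodes without tokens. If a node $v$ has fewer than $\theta$ tokens, they are stored in $D_i(v)$. Otherwise all tokens at $v$ are \emph{flushed}, and so leave $v$:
\begin{itemize}
\item If $v$ is final, their planes are removed from $W(v)$.
\item If $v$ is not final, the deletion tokens are appended to its log. Every token, of any kind, is copied to each child of $v$ that conflicts with its plane.
\end{itemize}
There is one exception. If the copies made at some depth would raise the number of tokens ever created for one operation at that depth of $T_j$ above $\beta^2$, then these copies are not made. All buffered tokens of an operation are in buffers with the same index $i$. So we can keep its counters along with these buffers and enforce the limit by sorting. The limit bounds the work spent on planes that are not stored in $T_j$, and it does no harm to the others.

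\begin{fact}\label{fact:token}
Let $v$ be a node of $T_j$ and $g\in C(v)$. Every operation on $g$ performed since $T_j$ was built is in the input buffer, or has a token in a buffer of $v$ or of an ancestor of $v$, or has a token that was flushed at $v$.
\end{fact}
\begin{proof}
When the operation leaves the input buffer, a token is placed at the root. The plane $g$ conflicts with all ancestors of $v$. A node receives at most one token per operation, so by Lemma~\ref{lem:tree}(b) the limit is not exceeded at any depth up to that of $v$. Hence every flush at a proper ancestor of $v$ passes a token to the next node on the path to $v$.
\end{proof}

{\bf Purging.}
Consider a node $v$ of depth $\ell<j$ in $T_j$. At the end of the first rebuild after which its log has at least $k_{\ell+1}/2$ tokens, $v$ is \emph{purged}. This means that we queue a refresh for every plane of $C(v)$ that has not been deleted since $T_j$ was built. By Fact~\ref{fact:token}, these planes can be computed from $C(v)$, the log of $v$, and the buffers on the path to $v$. They are still in $H$ when they are refreshed, because no update is processed before the queue is empty. A purged node stays in the tree and handles tokens as before.

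The next two facts hold whenever the queue is empty. The first follows from the definition of a purge and Lemma~\ref{lem:tree}(b,c).
\begin{fact}\label{fact:dead}
No plane that is current in $T_j$ conflicts with a sealed or purged node of $T_j$.
\end{fact}
\begin{fact}\label{fact:exit}
W.h.p.\ the following holds for all $j$ and all query points $q$. Suppose that, of the planes on which $T_j$ was built and which have not been deleted since, at most $k$ lie below $q$. Then the deepest node of $T_j$ that contains $q$ is final, sealed, or purged.
\end{fact}
\begin{proof}
Let this node $v$ be neither final nor sealed, and let $\ell$ be its depth. By Lemma~\ref{lem:tree}(e), more than $k_{\ell+1}-k$ planes of $C(v)$ have been deleted. The input buffer and the buffers on the path to $v$ hold at most $(t^2+1)(\theta-1)\le k$ items. By Fact~\ref{fact:token}, the log of $v$ has more than $k_{\ell+1}-2k\ge k_{\ell+1}/2$ tokens. Hence $v$ has been purged.
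\end{proof}

{\bf Cost.}
An operation creates at most $t^2\beta^2=\poly(b)$ tokens, and a token is logged at most once. A purge causes $\tO(k_\ell)=\tO(bk_{\ell+1})$ refreshes, which we charge to the $k_{\ell+1}/2$ deletion tokens in the log. Tokens of refreshes are never logged. Therefore the first $U$ updates of a phase cause $U\poly(b)$ operations, as we claimed. The same charging pays for the purges themselves, at $(1/k+1/B)\poly(b)$ I/Os per logged token.

The tokens handled in a rebuild of order $i$ belong to the at most $\theta b^i$ operations performed since the last rebuild of higher order, or since the start of the phase. There are $\theta b^i\poly(b)$ such tokens, and a flush consumes at least $\theta$ of them. So there have been only $b^i\poly(b)$ flushes during this period. A node with a non-empty buffer $D_i$ is the root or a child of one of the flushed nodes. This gives
\begin{fact}\label{fact:few}
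At most $b^i\poly(b)$ nodes have a non-empty buffer $D_i$.
\end{fact}
A flush costs $\ceil{k/B}\poly(b)$ I/Os, in addition to scanning and sorting its tokens $\poly(b)$ times. Together with Lemma~\ref{lem:tree}, this shows that a rebuild of order $i$ costs $b^i\ceil{k/B}\poly(b)$ expected I/Os. It occurs at most once per $\theta b^{i-1}$ operations. We will always have $\theta=O(n+1)$, so the rebuild at the start of a phase can be charged to the updates of a phase in the same way. The expected amortized cost of an update is therefore $(1/k+1/B)\poly(b)$.

\section{Searching in All Trees at Once}
\label{sec:search}
For a query point $q$ we need the deepest node containing $q$ in every $T_j$, and the contents of all buffers on the paths to these nodes. We may spend only $O(1+\log_Bb)$ I/Os per level on the search.

We use the slab method of Dobkin and Lipton~\cite{DL76}. Given $m$ planes, project the vertical planes and all lines of pairwise intersection to the $xy$-plane. Then cut the resulting line arrangement into slabs at the $x$-coordinates of its vertices and of its lines parallel to the $y$-axis. The walls over these lines, together with the given planes, divide space into $m^{O(1)}$ \emph{prisms}. Over the base of a prism, the non-vertical planes have a fixed vertical order. Three B-tree searches find the prism containing a point in $O(1+\log_Bm)$ I/Os. This structure takes $m^{O(1)}$ words and construction steps.

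{\bf Signatures.}
For $i<j$, let $T_{ij}$ be the subtree of $T_j$ formed by the root, the nodes with a non-empty buffer $D_i$, and their ancestors. We say that $T_i$ and the trees $T_{ij}$ have \emph{level} $i$. There are at most $t^2$ trees in all. A tree of level $i$ has $b^i\poly(b)$ nodes by Lemma~\ref{lem:tree}(a) and Fact~\ref{fact:few}. These trees, and the buffers $D_i$, change only in rebuilds of order at least $i$.

We number the nodes of each tree $T$ in preorder, starting from $0$. Let $\pos_T(q)$ be the number of the deepest node of $T$ that contains $q$. Let $A(T,r)$ consist of the nodes on the path from the root to node $r$ and of their children; for $r\ge|T|$ it is empty. Thus $|A(T,r)|\le\poly(b)$.
\begin{fact}\label{fact:pos}
The set of nodes of $A(T,r)$ that contain $q$ determines whether $\pos_T(q)\ge r$.
\end{fact}
\begin{proof}
Assume $r<|T|$, and let $w$ be the deepest node on the path that contains $q$. If $w$ is node $r$, the inequality holds. Otherwise it holds exactly if $q$ lies in a child of $w$ that comes after the child on the path.
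\end{proof}

Let $1\le\ell\le J$. The \emph{$\ell$-address} of $q$ in a tree $T$ of level $i\ge\ell$ is $\lfloor\pos_T(q)/b^{i-\ell}\rfloor$. The \emph{$\ell$-signature} of $q$ is the tuple of its $\ell$-addresses in all trees of level at least $\ell$. The $0$-signature of every point is the empty tuple. The $\ell$-signature gives the exact position of $q$ in the trees of level $\ell$, and a coarse position in the trees of higher levels.

The point of this definition is that few signatures occur. Let $F_\ell$ be the union of the sets $A(T,r)$, over all trees $T$ of any level $i\ge\ell$ and all multiples $r$ of $b^{i-\ell}$. By Fact~\ref{fact:pos}, the $\ell$-signature of $q$ is determined by the members of $F_\ell$ that contain $q$. We have $|F_\ell|\le b^\ell\poly(b)$. Moreover, all members of $F_\ell$ are nodes of $T_1,\dots,T_J$. So there are $\tO(n/k+1)$ of them, and every line meets $\tO(1)$. Lemma~\ref{lem:overlay} now yields
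\begin{fact}\label{fact:sig}
The number of $\ell$-signatures is at most $b^\ell\poly(b)$, and it is also $\tO(n/k+1)$.
\end{fact}

{\bf Layers.}
\emph{Layer $\ell$} is a dictionary with one record for every $\ell$-signature $\sigma$ that occurs. For $\ell\ge1$, the record points to the node of $T_\ell$ given by $\sigma$. For every $j>\ell$ it also holds copies of the buffers $D_\ell$ on the path to the node of $T_{\ell j}$ given by $\sigma$. These are at most $t^2(\theta-1)$ tokens, and they are stored consecutively.

For $\ell<J$, the record also leads to the next layer. Consider a tree $T$ of level $i>\ell$. The positions in $T$ that are compatible with $\sigma$ form an interval $[r',r'')$; for $\ell=0$ this is $[0,|T|)$. The interval contains $\poly(b)$ multiples of $b^{i-\ell-1}$. Let $\Pi(\sigma)$ consist of the facet planes of all nodes in $A(T,r)$, where $T$ ranges over these trees and $r$ ranges over these multiples and $r''$. We divide space into prisms for the $\poly(b)$ planes of $\Pi(\sigma)$. Every prism in $\Omega$ is labeled with a pointer to the record for the $(\ell+1)$-signature of one of its points. If a prism contains a point with signature $\sigma$, then by Fact~\ref{fact:pos} all its points have the same $(\ell+1)$-signature. Thus we can move from the record of $q$ in layer $\ell$ to its record in layer $\ell+1$ with $O(1+\log_Bb)$ I/Os. Traversing all layers takes $O(t(1+\log_Bb))=O(\log_BN)$ I/Os, and reading the copied buffers takes $O(t+k/B)$ more.

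A rebuild of order $i$ constructs the layers $i,i-1,\dots,0$ anew, in this order. The other layers are not affected. To construct layer $\ell$ we ignore all trees of level below $\ell$. We start from the empty tuple and generate the $1$-signatures, $2$-signatures, \dots, $\ell$-signatures with respect to the remaining trees. In each round we build the prisms for every signature of the previous round, compute the next signature of one point per prism by descending the trees, and discard duplicates. This finds every signature that occurs and no others. Fact~\ref{fact:sig} applies in each round. Pointers are then obtained from the dictionary of layer $\ell+1$. The cost is $b^\ell\ceil{k/B}\poly(b)$ I/Os, which is within the bound for a rebuild.

It remains to bound the space; objects smaller than a block are packed. The lists of the trees take $\tO(n+1)$ words. By the choice of the phase length, the sets $X_j$, tokens, logs, and queue take $\tO(n)+\poly(b)$ words. There are $\tO(n/k+1)$ nodes and records, each with $\poly(b)+\tO(\theta)$ further words. If $k\ge B$, then $\poly(b)=\tO(k)$. We summarize Sections~\ref{sec:upd} and~\ref{sec:search} in the next lemma.

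\begin{lemma}\label{lem:dyn}
Let $\theta=O(n+1)$. The structure $\cD(k)$ supports updates in $(1/k+1/B)\poly(b)$ expected amortized I/Os. It uses $(n+k)\poly(b)$ words, and $\tO(n+k)$ words if $k\ge B$. Given a point $q$, it finds in $O(\log_BN+k/B)$ I/Os the deepest node containing $q$ in every $T_j$, and all tokens in the buffers of nodes that contain $q$.
\end{lemma}

\section{Halfspace Range Reporting}
\label{sec:range}
{\bf Queries in One Structure.}
Let $k\ge B$, and suppose that $K$ planes of $H$ lie below $q$. We use Lemma~\ref{lem:dyn} to find the deepest nodes $v_1,\dots,v_J$ that contain $q$. If some $v_j$ is neither final, nor sealed, nor purged, we \emph{give up}. By Fact~\ref{fact:exit}, w.h.p.\ this does not happen for any query with $K\le k$.

Otherwise we report the planes of $X_0$ that lie below $q$. For every final node $v_j$ we also report the planes of $W(v_j)$ that lie below $q$, except those named in the input buffer or in a buffer of $T_j$ on the path to $v_j$. By Fact~\ref{fact:token} and Lemma~\ref{lem:tree}(b), these are exactly the planes below $q$ that are current in $T_j$. If $v_j$ is sealed or purged, there are no such planes by Fact~\ref{fact:dead}. By Fact~\ref{fact:part}, every plane of the answer is reported exactly once.

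The buffers that we read hold $p\le(t^3+1)(\theta-1)=O(k/\log^2N)$ items. We can sort them, and compute $X_0$, in $O(k/B)$ I/Os. Then $W(v_j)$ is filtered by a merge in $O(1+(|W(v_j)|+p)/B)$ I/Os. At most $p$ planes of $W(v_j)$ are not current. By Lemma~\ref{lem:tree}(d), at most $k/\log^2N$ of them fail to lie below $q$. All others are reported. Hence
\[ \sum_j\bigl(|W(v_j)|+p\bigr)\le K+t\,(2p+k/\log^2N)=O(K+k). \]
The query therefore costs $O(\log_BN+(k+K)/B)$ I/Os, or $O(\log_BN+k/B)$ I/Os if we give up.

{\bf The Complete Structure.}
We keep $\cD(k)$ for $k=2^sB\ceil{\log_BN}$, $s=0,1,\dots$, up to the first value that is at least $2N$. A query tries these structures in increasing order of $k$ until one of them does not give up. W.h.p.\ we stop no later than at the first $k\ge K$. The costs form a geometric series with sum $O(\log_BN+K/B)$. If all structures give up, we compute $H$ from $X_J$ and scan it.

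The most recent updates, at most $B$, are collected in internal memory. When there are $B$ of them, we pass the whole batch to each structure in turn. A query corrects its answer with these updates at no cost; they change $K$ by at most $B$. By Lemma~\ref{lem:dyn}, an update costs $\poly(b)/B=\tO(1/B^{1-\eps})$ expected amortized I/Os, and the space is $\tO(N)$ words.

A point $(p_1,p_2,p_3)$ lies in the halfspace $z\le q_1x+q_2y+q_3$ exactly if the plane $z=p_3-p_1x-p_2y$ passes through or below $(q_1,q_2,q_3)$. With one copy of the structure for each of the six axis directions we can handle all halfspaces. A planar point $(p_1,p_2)$ is within distance $\rho$ of $(q_1,q_2)$ exactly if the plane $z=p_1^2+p_2^2-2p_1x-2p_2y$ passes through or below $(q_1,q_2,\rho^2-q_1^2-q_2^2)$. We arrive at our first theorem.

\begin{theorem}\label{th:range}
There is a constant $c$ such that the following holds for every constant $\eps>0$. A set of $N$ points in three dimensions can be maintained in $O((N/B)\log^cN)$ blocks so that the $K$ points in a query halfspace are reported in $O(\log_BN+K/B)$ I/Os w.h.p. Insertions and deletions take $O(\log^cN/B^{1-\eps})$ expected amortized I/Os. The same bounds hold for reporting the points of a planar set that lie in a query disk.
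\end{theorem}

\section{Nearest Neighbor Queries}
\label{sec:nn}
Under the two transformations above, extreme point queries and nearest neighbor queries become $K$-lowest queries. Following Chan~\cite{C00}, we reduce such a query to a range query at the point where the query line meets the lowest plane of a random sample. The samples are smaller than $H$ by a factor of at least $B$, so we can afford $\poly(b)$ I/Os for each update to a sample. However, the lowest plane must be found in $O(\log_BN)$ I/Os. We perturb the query line so that no two planes cross it at the same point.

{\bf Finding the Lowest Plane.}
We store a set of $n=O(N)$ planes in $\cD(k)$ with $k=b^3$. Then $\theta=1$, so all buffers are empty. The working list of a final node $v$ consists exactly of the current planes that conflict with $v$.

As soon as $T_j$ has been built on a set $S$, we construct layer $j$; it does not depend on the lower levels. Then we evict two more groups of planes, before the working lists and $X_{j-1}$ are initialized. The first group is a random subset of $\lfloor|S|/(4b)\rfloor\le b^{j-1}/2$ planes of $S$. For the second group, call a final node \emph{crowded} if more than $\gamma$ records of layer $j$ point to it. We evict all planes in the lists of crowded nodes. By Fact~\ref{fact:sig} there are $b^j\poly(b)/\gamma$ crowded nodes, and their lists have size $\tO(b^3)$. For a suitable $\gamma=\poly(b)$, the second group has at most $b^{j-2}$ planes. In total at most $b^{j-1}$ planes are evicted, so everything in Sections~\ref{sec:upd} and~\ref{sec:search} remains valid.

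Let $v$ be a final node of $T_j$. Let $V(v)$ be the set of final nodes of $T_j$ that conflict with a non-evicted plane of $C(v)$. By Lemma~\ref{lem:tree}(b), $|V(v)|\le\beta^2|C(v)|$, and no node of $V(v)$ is crowded. So only $\poly(b)$ records of layer $j$ point to nodes of $V(v)$. The signature of each such record is described by two comparisons $\pos_T\ge r$ per tree. By Fact~\ref{fact:pos}, its points form a union of cells in an arrangement of $\poly(b)$ planes. We divide space into prisms for all these planes together with $C(v)$.

For a point $u\in v$, let $h$ be the lowest plane of $W(v)$ on the vertical line through $u$, and let $u'$ be the point of this line just above $h$. The prism of $u$ determines $h$, whether $h$ is below $u$, and the prism of $u'$. If $u'$ lies in a node of $V(v)$, then the prism of $u'$ determines its record in layer $j$. We store this information with each prism and recompute it whenever $W(v)$ changes. An operation changes $\poly(b)$ working lists. So updates still cost $\poly(b)$ expected amortized I/Os, and the space is $(n+1)\poly(b)$ words.

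Now fix a query line. Let $u_j$ be its point just above the lowest plane of $X_j$, or its point at height $\omega/2$ if $X_j$ is empty. We compute $u_j$ and its record in layer $j$ for $j=0,1,\dots,J$. This is trivial for $j=0$, because $|X_0|\le2$ and layer $0$ has a single record.

In step $j$ we first follow the layers to the record of $u=u_{j-1}$ in layer $j$. This gives the deepest node $v$ of $T_j$ that contains $u$. Let $S'$ be the set of planes on which $T_j$ was built and which have not been deleted since. We claim that w.h.p.\ at most $k$ planes of $S'$ lie below $u$. Assume that $|S'|>k$, and consider the $k$ lowest planes of $S'$ on the query line. The random subset misses all of them with probability at most $e^{-k/(8b)}=e^{-b^2/8}$. This estimate holds for any fixed construction of $T_j$, because the later deletions and the query do not depend on the subset. Since $b\ge\log N$, we can take a union bound over the $N^{O(1)}$ constructions in a phase. Thus w.h.p.\ one of these $k$ planes was evicted. It has not been deleted, so it is still in $X_{j-1}$, and the claim follows.

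By Fact~\ref{fact:exit}, $v$ is final, sealed, or purged. In the last two cases no current plane lies below $u$, so $u_j=u$ by Fact~\ref{fact:part}. If $v$ is final, we locate $u$ among the prisms of $v$. If no plane of $W(v)$ lies below $u$, then again $u_j=u$. Otherwise $u_j$ is the point $u'$ just above the lowest plane $h\in W(v)$. Fact~\ref{fact:exit} also applies to $u'$, which is lower than $u$. The current plane $h$ conflicts with every node that contains $u'$, so none of them is sealed or purged. Hence $u'$ lies in a final node. This node belongs to $V(v)$, and so the record of $u'$ is stored with the prism of $u$. Each step takes $O(1+\log_Bb)$ I/Os. If one of the above claims turns out to be false, we stop and return an arbitrary answer.

\begin{lemma}\label{lem:lowest}
A set of $n=O(N)$ planes can be maintained in $(n+1)\poly(b)$ words and $\poly(b)$ expected amortized I/Os per update, so that the lowest plane on a vertical line is found in $O(\log_BN)$ I/Os. The answer is correct w.h.p.
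\end{lemma}

{\bf Finding the $K$ Lowest Planes.}
When a plane is deleted, we must be able to tell without an I/O whether it was sampled. We therefore assume that the points have distinct integer identifiers of $O(1)$ words, which are supplied with the updates. The bit strings of the coordinates can serve as identifiers.

For every power of two $m$ between $B$ and a large enough multiple of $N$, we keep $\Theta(\log N)$ independent samples of $H$ at rate $1/m$. Each sample is defined by a four-wise independent hash function on the identifiers and is stored as in Lemma~\ref{lem:lowest}. We also keep the structure of Theorem~\ref{th:range}. The samples are updated whenever the batch of $B$ updates in internal memory is passed on. Their expected total size is $\tO(N/B)$. So they add $\poly(b)/B$ expected amortized I/Os per update, and $\tO(N)$ words of expected space.

To answer a query it is enough to find the $K'=K+B$ lowest planes among those already passed on, and then to apply the updates held in memory. Let $m$ be the power of two with $4K'\le m<8K'$. We try the samples of rate $1/m$ one after another. In a trial we find the lowest sampled plane and make a range query just above it, or at height $\omega/2$ if the sample is empty. Let $Z$ be the number of reported planes. The trial succeeds if $Z\ge K'$ or all planes are reported. Then we select the answer from them in $O(1+Z/B)$ I/Os. If all trials fail, we select the answer from the whole set. The answer is correct in every case.

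The events of probability $N^{-a}$ that are excluded in Theorem~\ref{th:range} and Lemma~\ref{lem:lowest} contribute $O(1)$ to the expected cost, and we ignore them. A trial fails only if one of the $K'$ lowest planes is sampled, which has probability at most $1/4$. We have $Z>d$ only if none of the $d$ lowest planes is sampled. For $d\ge m$, the fourth moment inequality bounds this probability by $4(m/d)^2$. Hence the expected value of $Z$ is $O(m)$, and a trial costs $O(\log_BN+m/B)=O(\log_BN+K/B)$ expected I/Os. The samples are independent. So the expected total cost is larger only by a constant factor, and the scan of the whole set is needed with probability at most $N^{-a}$.

\begin{theorem}\label{th:nn}
There is a constant $c$ such that the following holds for every constant $\eps>0$. A set of $N$ points in the plane, with integer identifiers, can be maintained in $O((N/B)\log^cN)$ blocks of expected space so that, for any query point and any $K\le N$, the $K$ nearest neighbors are reported in $O(\log_BN+K/B)$ expected I/Os. Insertions and deletions take $O(\log^cN/B^{1-\eps})$ expected amortized I/Os. The same bounds hold for reporting the $K$ points of a three-dimensional set that are extreme in a query direction.
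\end{theorem}

\section*{Appendix A. Triangulations and Overlays with Low Stabbing Number}
{\bf Proof of Lemma~\ref{lem:thin}.}
We use the hierarchy of Dobkin and Kirkpatrick~\cite{DK90}. This is a sequence of polytopes $Q_0\supset Q_1\supset\dots\supset Q_r$, where $Q_0$ is the given polytope, $Q_r$ is a tetrahedron, and $r=O(\log m)$. The polytope $Q_{i+1}$ is the convex hull of the vertices that remain when an independent set of vertices of bounded degree is removed from $Q_i$. The hierarchy can be built in $O(m\log m)$ time, and it finds the point where a line enters $Q_0$ in $O(\log m)$ time.

The \emph{cap} of a removed vertex $w$ is the part of $Q_i$ outside the convex hull of the other vertices of $Q_i$. Since the removed vertices are pairwise non-adjacent, their caps are disjoint and their union is $Q_i\setminus Q_{i+1}$. We triangulate the cap of $w$ by joining $w$ to the facets of $Q_{i+1}$ that it sees. The vertices of these facets are neighbors of $w$, so there are $O(1)$ of them. Together with $Q_r$, we obtain a face-to-face triangulation of $Q_0$ with $O(m)$ tetrahedra.

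A line meets $Q_i\setminus Q_{i+1}$ in at most two intervals. The caps are disjoint and relatively open in $Q_i$, so each interval lies in a single cap. Hence the line meets the interiors of $O(1)$ tetrahedra for each $i$. If the line avoids all edges, we list them by finding its entry point and walking from each tetrahedron to the next. \hfill$\Box$

\medskip
{\bf Proof of Lemma~\ref{lem:overlay}.}
Choose one witness point for every value of the set. Move every facet plane slightly inwards and tilt it by a much smaller amount. We can do this so that no plane passes over a witness, the closure of each new polytope lies in the old one, and the planes are in general position. Every line still meets at most $s$ of the new closed polytopes.

Different witnesses lie in different components of the complement of the union of all boundaries. Call a point that lies on three facets a \emph{corner}. The extreme point of a bounded component in a generic direction is a corner, and a corner is adjacent to at most eight components. Only one component is unbounded. It therefore suffices to count the corners.

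The intersection of two facets, if it is not empty, is a segment. Its line meets at most $s$ polytopes. A corner on the segment is an endpoint of the intersection of this line with one of them. So the segment contains at most $2s$ corners. The polytopes have $O(ms)$ edges, and these contain $O(ms^2)$ corners. Every other corner lies on a segment in which facets of two different polytopes meet. Such a segment ends at a corner on an edge, and each corner is an endpoint of at most three such segments. Hence there are $O(ms^2)$ such segments and $O(ms^3)$ corners. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{AC09} P. Afshani and T. M. Chan. Optimal halfspace range reporting in three dimensions. In \emph{Proc. SODA}, 2009.
\bibitem{ANS25} P. Afshani, Y. Nekrich, and F. Staals. Convexity helps iterated search in 3D. In \emph{Proc. SoCG}, 2025.
\bibitem{AAEFV00} P. K. Agarwal, L. Arge, J. Erickson, P. G. Franciosa, and J. S. Vitter. Efficient searching with linear constraints. \emph{J. Comput. Syst. Sci.} 61(2):194--216, 2000.
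\bibitem{AM95} P. K. Agarwal and J. Matou\v{s}ek. Dynamic half-space range reporting and its applications. \emph{Algorithmica} 13(4):325--345, 1995.
\bibitem{AV88} A. Aggarwal and J. S. Vitter. The input/output complexity of sorting and related problems. \emph{Commun. ACM} 31(9), 1988.
\bibitem{A03} L. Arge. The buffer tree: a technique for designing batched external data structures. \emph{Algorithmica} 37(1), 2003.
\bibitem{BS80} J. L. Bentley and J. B. Saxe. Decomposable searching problems I: static-to-dynamic transformation. \emph{J. Algorithms} 1(4), 1980.
\bibitem{BS23} S. de Berg and F. Staals. Dynamic data structures for $k$-nearest neighbor queries. \emph{Comput. Geom.} 111, 2023.
\bibitem{B16} G. S. Brodal. External memory three-sided range reporting and top-$k$ queries with sublogarithmic updates. In \emph{Proc. STACS}, 2016.
\bibitem{BF03} G. S. Brodal and R. Fagerberg. Lower bounds for external memory dictionaries. In \emph{Proc. SODA}, 2003.
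\bibitem{C00} T. M. Chan. Random sampling, halfspace range reporting, and construction of $(\le k)$-levels in three dimensions. \emph{SIAM J. Comput.} 30(2), 2000.
\bibitem{C10} T. M. Chan. A dynamic data structure for 3-D convex hulls and 2-D nearest neighbor queries. \emph{J. ACM} 57(3), 2010.
\bibitem{C20} T. M. Chan. Dynamic geometric data structures via shallow cuttings. \emph{Discrete Comput. Geom.} 64, 2020.
\bibitem{CL04} B. Chazelle and D. Liu. Lower bounds for intersection searching and fractional cascading in higher dimension. \emph{J. Comput. Syst. Sci.} 68(2), 2004.
\bibitem{DK90} D. P. Dobkin and D. G. Kirkpatrick. Determining the separation of preprocessed polyhedra: a unified approach. In \emph{Proc. ICALP}, 1990.
\bibitem{DL76} D. P. Dobkin and R. J. Lipton. Multidimensional searching problems. \emph{SIAM J. Comput.} 5(2), 1976.
\bibitem{EM90} H. Edelsbrunner and E. P. M\"ucke. Simulation of simplicity: a technique to cope with degenerate cases in geometric algorithms. \emph{ACM Trans. Graph.} 9(1), 1990.
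\bibitem{HW87} D. Haussler and E. Welzl. $\epsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2, 1987.
\bibitem{IKK19} J. Iacono, B. Karsin, and G. Koumoutsos. External memory planar point location with fast updates. In \emph{Proc. ISAAC}, 2019.
\bibitem{IN25} J. Iacono and Y. Nekrich. Incremental planar nearest neighbor queries with optimal query time. In \emph{Proc. SoCG}, 2025.
\bibitem{KMRSS20} H. Kaplan, W. Mulzer, L. Roditty, P. Seiferth, and M. Sharir. Dynamic planar Voronoi diagrams for general distance functions and their algorithmic applications. \emph{Discrete Comput. Geom.} 64, 2020.
\bibitem{N11} Y. Nekrich. External memory orthogonal range reporting with fast updates. arXiv:1106.6261, 2011.
\end{thebibliography}

\end{document}
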